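\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\hyper}{\mathsf{h}}
\newcommand{\moore}[1]{\mathsf{C}_{#1}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\KMil}{\mathbf{K}^\mathsf{M}}
\newcommand{\kmil}{\mathbf{k}^\mathsf{M}}
\newcommand{\KMW}{\mathbf{K}^\mathsf{MW}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gm}{\mathbf{G}_m}
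\newcommand{\Top}{\mathsf{top}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Multiplications on motivic Moore spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field and every element of its Grothendieck-Witt ring, it is determined whether the associated motivic Moore spectrum admits a unital multiplication, a commutative one, or a commutative and associative one. The criteria involve the dimension, the signatures, and the first two Stiefel-Whitney classes. Associativity on its own is settled outside one family of forms, and within that family over fields containing an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

Dividing a commutative ring by one of its elements yields a commutative ring, whichever element is chosen. For the topological sphere spectrum $\sphere$, the outcome depends on the element. The Moore spectrum $\sphere/n$ admits a multiplication, that is, a pairing with two-sided unit in the homotopy category, if and only if $n\not\equiv 2(4)$. It can then be chosen commutative if and only if $n\not\equiv 4(8)$, and associative if and only if $n\not\equiv\pm3(9)$. See \cite{araki-toda}, \cite{toda.extended}, and \cite{oka}.

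In motivic homotopy theory over a field $F$, the Grothendieck-Witt ring $\GW(F)$ replaces the integers \cite{morel}. R\"ondigs studied multiplications on the cone $\moore{\alpha}$ of an endomorphism $\alpha$ of the motivic sphere spectrum in \cite[Section 5]{roendigs}. He showed that none exists for forms of dimension $2$ modulo $4$, by an argument which requires $\Char F\neq2$. He constructed one for squares and for the forms $n_\varepsilon=\langle1,-1,\dotsc,\pm1\rangle$ of dimension $n\not\equiv2(4)$, and observed that existence may depend on $F$. The general case, as well as commutativity and associativity, were left open. Burklund has since shown that a multiplication on $\moore{\alpha}$ produces an $\mathbb{E}_n$-structure on $\moore{\alpha^{n+1}}$ \cite[Theorem 1.5]{burklund}. This takes the multiplication on $\moore{\alpha}$ as a hypothesis.

The existence problem is solved here for all $F$ and all $\alpha\in\GW(F)$, in Theorem~\ref{thm:mult}. Let $\alpha$ have dimension $r$, determinant $d$, and Stiefel-Whitney classes $w_j$. In characteristic two, or for odd $r$, a multiplication always exists. Otherwise $r$ has to be divisible by four, which suffices if $d$ is a square. For nonsquare $d$ and $r\equiv4(8)$, a multiplication exists precisely if $F(\sqrt d)$ lies in a cyclic extension of $F$ of degree eight. For nonsquare $d$ and $r\equiv0(8)$, it exists precisely if
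\[ \{-1,d\}=4\bigl(w_2+\{d,v\}\bigr)\in\KMil_2(F)/8\quad\text{for some }v\in F^\times. \]

Commutativity is settled in the same generality by Theorem~\ref{thm:comm}. If $\Char F\neq2$ and $r$ is even, a commutative multiplication exists precisely if $r\equiv0(8)$, $d$ is a square, and $\{-1,-1\}w_2=0$. Theorem~\ref{thm:assoc} shows that a commutative multiplication is associative unless a signature, or the dimension in characteristic different from three, is $\pm3$ modulo $9$. This lists the commutative ring spectra among the $\moore{\alpha}$. The same condition decides whether a $\moore{\alpha}$ with a multiplication has an associative one, except in the case of the cyclic extensions of degree eight. There a further obstruction occurs. It is identified as $w_1w_2$ when $F$ contains an algebraically closed field, and remains undetermined for other fields. The existence problem is also solved for Milnor-Witt $K$-theory in negative degrees if $\Char F\ne2$; positive degrees are not treated.

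Section~\ref{sec:prelim} collects results on motivic stable stems. Section~\ref{sec:elem} expresses the obstructions through a power operation. The role of the cup-one square for existence goes back to Toda, Gray, and Oka, see \cite[Theorem 1.4 and Lemma 2.2]{burklund}. The use of $\RP^2$ for commutativity follows Strickland's treatment of even ring spectra \cite{strickland}. The power operation is computed on $\GW(F)$ in Section~\ref{sec:power}, and the last three sections contain the classification.

\section{Preliminaries on $\pi_1$, $\pi_2$, and realizations}\label{sec:prelim}

Write $\pi_{s,w}=[\Sigma^{s,w}\unit,\unit]$ for the homotopy groups of the motivic sphere spectrum over $F$. Morel's theorem identifies $\pi_{-n,-n}$ with the Milnor-Witt group $\KMW_n$. As usual, $\langle u\rangle=1+\eta[u]$, $\rho=[-1]$, $\varepsilon=-\langle-1\rangle$, and $\hyper=1-\varepsilon$. The relations
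\[ [uv]=[u]+[v]+\eta[u][v],\qquad [u][u]=[u][-1],\qquad \hyper\eta=0 \]
will be used freely. Let $\I\subset\GW(F)$ be the ideal of elements of dimension zero. Symbols in $\KMil_n$ and in $\kmil_n=\KMil_n/2$ are written with braces. For $\alpha\in\GW(F)$, the letters $r\in\ZZ$, $d\in F^\times/2$ and $w_j\in\kmil_j$ always denote its dimension, its unsigned determinant, and its Stiefel-Whitney classes \cite{milnor}. Thus $w_1=\{d\}$, and $w_2=\sum_{j<k}\{u_j,u_k\}$ for $\alpha=\langle u_1,\dotsc,u_r\rangle$. If $d$ is a square, then $\alpha-r\in\I^2$.

Let $\nu\in\pi_{3,2}$ and $\sigma\in\pi_{7,4}$ be the algebraic Hopf maps, and $\eta_\Top\in\pi_{1,0}$, $\nu_\Top\in\pi_{3,0}$ the topological ones. Since $\eta\nu=0$, Milnor $K$-theory acts on multiples of $\nu$. The following is part of the computations in \cite{rso1} and \cite{rso2}; see \cite[Theorems 2.5 and 2.7]{roendigs} for this form.

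\begin{theorem}[R\"ondigs-Spitzweck-{\O}stv{\ae}r]\label{thm:stems}
Let $\Char F\neq2$, and invert the exponential characteristic.
\begin{enumerate}[\upshape(1)]
\item $\pi_{3,2}=\ZZ/24\{\nu\}$, with $\eta^2\eta_\Top=12\nu$, and $\pi_{w+1,w}=0$ for $w\geq3$.
\item Multiplication with $\nu$ induces an exact sequence
\[ 0\to\KMil_2/24\to\pi_{1,0}\to\ZZ/2\oplus\kmil_1\to0 \]
in which $\eta_\Top\mapsto(1,0)$ and $e_u:=(\langle u\rangle-1)\eta_\Top\mapsto(0,\{u\})$.
\item Multiplication with $\nu^2$ induces $\kmil_2\cong\pi_{4,2}$ and $\kmil_1\cong\pi_{5,3}$.
\end{enumerate}
\end{theorem}

Whether a $2$-primary torsion element vanishes, or is divisible by $\alpha$, can be tested after localizing at $2$. Inverting the exponential characteristic is harmless for such questions.

Over a real closed field there is an exact symmetric monoidal functor from motivic spectra to spectra which sends a form to its signature \cite[Theorem 4.2]{bachmann}. If a prime $\ell$ is invertible on a scheme $S$, there is an exact symmetric monoidal \'etale realization functor from $\SH(S)$ to $\ell$-complete hypersheaves of spectra on the small \'etale site \cite{bachmann.rigidity}, \cite[Theorem 3.1]{bachmann}. It commutes with base change and turns weight into Tate twist. Its stalk at a complex point is completed complex realization. Tate twists of finite $\ell$-torsion spectra have locally constant homotopy sheaves. Since $\Spec\ZZ[\frac12]$ is connected, the $2$-adic stalk of a class defined over $\ZZ[\frac12]$ is thus given at every geometric point by its complex realization, up to a unit.

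Suppose $\Char F\neq2$ and the $2$-adic stalk $\overline\E$ of $\E\in\SH(F)$ is a finite torsion spectrum. The Postnikov tower provides a filtration $\Fil^j$ on the homotopy group $\widehat\pi_{s,w}\E$ of the realization. Its layer $\gr^j$ is the $E_\infty$-term of the descent spectral sequence belonging to
\[ H^j\bigl(F,\pi_{s+j}\overline\E(-w)\bigr). \]
Multiplication with an element of $\pi_{\ast,\ast}$ preserves the filtration and acts on the layers through its stalk. Multiplication with $[u]$ raises the filtration by one and acts through the Kummer class of $u$. The isomorphisms $\kmil_j\cong H^j(F,\ZZ/2)$ from \cite{voevodsky} and $\KMil_2/2^m\cong H^2(F,\mu_{2^m}^{\otimes2})$ from \cite{merkurjev-suslin} will be implicit. By the latter and Kummer theory, the map $4\colon\kmil_2\to\KMil_2/8$ is injective if $F$ contains a primitive eighth root of unity.

\section{Elementary properties of multiplications}\label{sec:elem}

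This section takes place in a presentably symmetric monoidal stable $\infty$-category, with $\pi_n\E=[\Sigma^n\unit,\E]$. Pointed spaces are identified with their images in it. Fix a cofiber sequence
\[ \unit\xrightarrow{\alpha}\unit\xrightarrow{i}\C\xrightarrow{\partial}\Sigma\unit. \]
The smash square of $\alpha$ is a $\Sigma_2$-equivariant endomorphism of $\unit$, hence an element of $[\RP^\infty_+,\unit]$. Write it as $\alpha^2+\Pow(\alpha)$ with $\Pow(\alpha)\in[\RP^\infty,\unit]$, and let $\Pow_n(\alpha)$ be the restriction to $\RP^n$. The element $\Pow_1(\alpha)\in\pi_1\unit$ is the cup-one square, compare \cite{baues-muro}, and is annihilated by $2$. The standard rules for power operations \cite[Chapter VIII]{bmms} read
\begin{align}
\Pow(\alpha+\beta)&=\Pow(\alpha)+\Pow(\beta)+\alpha\beta t,\label{eq:sum}\\
\Pow(\alpha\beta)&=\alpha^2\Pow(\beta)+\beta^2\Pow(\alpha)+\Pow(\alpha)\Pow(\beta),\label{eq:product}
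\end{align}
where $t\colon\RP^\infty\to\unit$ is the reduced transfer. It restricts to $\eta_\Top$ on $\RP^1$.

Set $A=[\RP^2,\unit]$, and let $q\colon\RP^2\to S^2$ collapse the bottom cell. Then $2q=0$, $4A=0$, and $2t=\eta_\Top^2q$ in $A$. The reduced diagonal of $\RP^2$ is $q$ followed by the inclusion of the bottom cell. Hence the product of two elements of $A$ is the product of their restrictions to $\RP^1$, composed with $q$.

\begin{lemma}\label{lem:factor}
Suppose $\C$ admits a multiplication. A map $\C^{\wedge k}\to\Sigma^m\C$ which becomes zero whenever $i$ is inserted in one of the factors factors uniquely through $\partial^{\wedge k}$. In particular, the multiplications form a torsor under $\pi_2\C$. Each of them extends the fold map $\C\cup_\unit\C\to\C$.
\end{lemma}

\begin{proof}
Since $i\wedge\C$ has a retraction, $\alpha\cdot\id_\C=0$. Thus
\[ 0\to[\Sigma\E,\Sigma^m\C]\to[\C\wedge\E,\Sigma^m\C]\to[\E,\Sigma^m\C]\to0 \]
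is exact for every $\E$. Applying this to one factor at a time proves the first statement. It also shows that $[\Sigma\C,\C]\to\pi_1\C$ is onto. By the Mayer-Vietoris sequence, a map $\C\cup_\unit\C\to\C$ is then determined by its two restrictions.
\end{proof}

To describe maps on smash powers of $\C$, let $x,y,z$ stand for the identities of the factors, and write a multiplication $\mu$ as juxtaposition. The map $\partial x$ is a scalar of odd degree, so that $\partial x\,\partial y=-\partial y\,\partial x$. By Lemma~\ref{lem:factor}, $\mu$ determines unique elements $b\in\pi_1\C$, $c\in\pi_2\C$, and $a\in\pi_3\C$ with
\begin{align}
i\partial(xy)&=y\,\partial x+x\,\partial y+b\,\partial x\,\partial y,\label{eq:b}\\
xy-yx&=c\,\partial x\,\partial y,\label{eq:c}\\
(xy)z-x(yz)&=a\,\partial x\,\partial y\,\partial z.\notag
\end{align}
It is commutative precisely if $c=0$, and associative precisely if $a=0$. The condition $b=0$ is regularity in the sense of \cite{oka}. Adding $\gamma\,\partial x\,\partial y$ to $\mu$, where $\gamma\in\pi_2\C$, has the effect
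\begin{equation}\label{eq:change}
b\mapsto b+i\partial\gamma,\qquad c\mapsto c+2\gamma.
\end{equation}

\begin{proposition}\label{prop:obstruction}
The cone $\C$ admits a multiplication if and only if $\Pow_1(\alpha)\in\alpha\pi_1\unit$. In this case, as $\mu$ runs through all multiplications,
\begin{enumerate}[\upshape(1)]
\item $b$ runs through the elements $i\beta$ with $\beta\in\pi_1\unit$ and $\alpha\beta=\Pow_1(\alpha)$, and
\item $c$ runs through the solutions of $cq=i\Pow_2(\alpha)$.
\end{enumerate}
In particular, $\C$ admits a commutative multiplication if and only if $\Pow_2(\alpha)\in\alpha A$.
\end{proposition}

\begin{proof}
The object $\C\wedge\C$ is the cone of the pushout product $f\colon K\to\unit$ of $\alpha$ with itself. Here $K$ is the pushout of $\unit\xleftarrow{\alpha}\unit\xrightarrow{\alpha}\unit$, and $\Sigma_2$ exchanges the two ends. Collapsing the ends gives $p\colon K\to S^\sgn$, with target the circle with its reflection action. Its homotopy orbit space is $\RP^\infty$. The inclusion $S^0\to S^\sgn$, which comes from the middle term of the pushout, induces the split surjection $\RP^\infty_+\to\RP^\infty$. An equivariant map from $S^\sgn$ to an object with trivial action is therefore determined by its restriction to $S^0$.

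There is an equivariant cofiber sequence $S^\sgn\to\C\cup_\unit\C\to\C\wedge\C$. Let $\theta\colon S^\sgn\to\C$ be its first map followed by the fold map. On $S^0$ it is $i(\alpha^2+\Pow(\alpha))$, whence $\theta=i\Pow(\alpha)$. By Lemma~\ref{lem:factor}, a multiplication exists precisely if the underlying map $i\Pow_1(\alpha)$ of $\theta$ is zero.

For (1), let $m\colon K\to\unit$ be the fold map. The equivariant maps $f$ and $\alpha m$ agree on the ends, and differ by $\Pow(\alpha)$ on the middle term. Forgetting the action gives $f\simeq\alpha m+\Pow_1(\alpha)p$ relative to the ends. If $\alpha\beta=\Pow_1(\alpha)$, then $f\simeq\alpha(m+\beta p)$ relative to the ends, and the induced map on cones is a multiplication $\mu$. By construction, $i\partial\mu$ is the boundary map $\C\wedge\C\to\Sigma K$ followed by the suspension of $im+i\beta p$. The map $im$ factors as $K\to\C\vee\C\to\C$, where the middle term is collapsed first. It thus contributes $y\,\partial x+x\,\partial y$, and $b=\pm i\beta$. The solutions $\beta$ form a coset, invariant under sign change, of the kernel $\partial(\pi_2\C)$ of $\alpha$. Now (1) follows from \eqref{eq:change}.

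For (2), a multiplication comes from a nonequivariant nullhomotopy of $\theta$, and the opposite multiplication from its translate under $\Sigma_2$. The two nullhomotopies glue to $\pm c$. The part of the homotopy orbits of $S^\sgn$ lying over $\RP^1\subset B\Sigma_2$ is $\RP^2$, obtained from $S^1$ by attaching a cylinder along the identity and the reflection. Hence $\theta$ restricts to $\pm cq=cq$ on $\RP^2$. The kernel of composition with $q$ is $2\pi_2\C$, so all solutions occur by \eqref{eq:change}.
\end{proof}

\begin{proposition}\label{prop:associator}
The element $a_0(\alpha):=a-cb\in\pi_3\C$ does not depend on the multiplication, and satisfies $3a_0(\alpha)=0$.
\end{proposition}

\begin{proof}
Equations \eqref{eq:b} and \eqref{eq:c} give
\[ (xy)z-z(xy)=c\,\partial(xy)\,\partial z=(cy)\,\partial x\,\partial z+(cx)\,\partial y\,\partial z+(cb)\,\partial x\,\partial y\,\partial z. \]
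Sum over the cyclic permutations of $x,y,z$. The left side becomes a sum of three associators. On the right, the terms with two scalars cancel in pairs. Thus $3a=3cb$.

For $x\ast y=xy+\gamma\,\partial x\,\partial y$, equation \eqref{eq:b} yields
\begin{align*}
(x\ast y)\ast z&=(xy)z+S+(\gamma x)\,\partial y\,\partial z+(\gamma b+\gamma\,\partial\gamma)\,\partial x\,\partial y\,\partial z,\\
x\ast(y\ast z)&=x(yz)+S+(x\gamma)\,\partial y\,\partial z-(\gamma b+\gamma\,\partial\gamma)\,\partial x\,\partial y\,\partial z,
\end{align*}
where $S=(\gamma z)\,\partial x\,\partial y+(\gamma y)\,\partial x\,\partial z$. Since $\gamma x-x\gamma=c\,\partial\gamma\,\partial x$, the element $a$ changes by $c\,\partial\gamma+2\gamma b+2\gamma\,\partial\gamma$. So does $cb$, by \eqref{eq:change}. Here products with $b$ do not depend on the multiplication, because $b$ lies in the image of $i$.
\end{proof}

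\section{Power operations}\label{sec:power}

From now on $\alpha\in\GW(F)$, unless stated otherwise. The vanishing of topological classes in the first lemma is also visible in the computation of the completed stable stems at the characteristic in \cite{bachmann-hopkins}.

\begin{lemma}\label{lem:char}
If $\Char F=2$, then $\Pow(\alpha)=0$ for all $\alpha$. If $\Char F=3$, then the $3$-primary part of $\pi_3\sphere$ maps to zero in $\pi_{3,0}$.
\end{lemma}

\begin{proof}
In characteristic $p$, the \'etale classifying space of $\ZZ/p$ is $\mathbf{A}^1$-contractible \cite[Section 4, Proposition 3.3]{morel-voevodsky}. A class in $[B\ZZ/p_+,\unit]$ which extends over it therefore has trivial reduced part. For $p=2$, the smash square of $\alpha$ extends, by taking the norm of $\alpha$ along an \'etale double cover \cite{bachmann-hoyois}. The transfer of $1$ extends for any $p$, by taking the Euler characteristic of a torsor over its base. The reduced transfer $B\ZZ/3\to\sphere$ is onto the $3$-primary part of $\pi_3\sphere$ by \cite{kahn-priddy}.
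\end{proof}

For the rest of this section, $\Char F\neq2$.

\begin{lemma}\label{lem:rank-one}
There is a map $\xi\colon\Sigma^{1,1}\RP^\infty\to\unit$, defined over $\ZZ[\frac12]$, with $\Pow(\langle u\rangle)=[u]\xi$ for all $u\in F^\times$. The stalk of its restriction to $\RP^2$ is $\nu_\Top q$. Moreover,
\[ \Pow_1(\langle u\rangle)=\{-1,u\}\nu. \]
\end{lemma}

\begin{proof}
Let $u$ be a unit and $L$ a line bundle on a smooth $\ZZ[\frac12]$-scheme. Multiplication with $u$ is an automorphism of the invertible Thom spectrum of $L$, hence defines an automorphism $\omega(u,L)$ of $\unit$. This construction is natural and gives a class $\omega\in[(\Gm\times B\Gm)_+,\unit]$. Since $\omega(1,L)=1$ and $\omega(u,\mathcal{O})=\langle u\rangle$, the class $\langle u\rangle^{-1}\omega-1$ is a map $\Xi\colon\Gm\wedge B\Gm\to\unit$. Define $\xi$ by restricting $\Xi$ along the sign representation $B\Sigma_2\to B\Gm$.

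The smash square of $\langle u\rangle$ is induced by multiplication with $u$ on the permutation representation $\mathcal{O}\oplus\sgn$. As $\langle u\rangle^2=1$, it equals $\langle u\rangle\omega(u,\sgn)=1+[u]\xi$.

Let $\nu'\in\pi_{3,2}$ be the restriction of $\Xi$ along $\Sigma\Gm\to B\Gm$. Its complex realization is the image under the $J$-homomorphism of the product of the generators of $\widetilde K^{-1}(S^1)$ and $\widetilde K^0(S^2)$. By Bott periodicity this product generates $\pi_3U$, so its image generates $\pi_3\sphere$. All stalks of $\nu'$ are then odd multiples of $\nu_\Top$. By Theorem~\ref{thm:stems}, $\nu'$ is $2$-locally an odd multiple of $\nu$ over $F$. The map $\RP^1\to B\Gm$ factors through $\Sigma\rho\colon S^1\to\Sigma\Gm$. Hence $\Pow_1(\langle u\rangle)=\pm[u]\rho\nu'=\{-1,u\}\nu$, both sides being annihilated by $2$. Finally, the complex realization of $\RP^2\to B\Gm$ is $q$ followed by $S^2\subset\mathbb{CP}^\infty$, which identifies the stalk of $\xi$.
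\end{proof}

By \eqref{eq:sum} and $4A=0$, adding an element of $8\,\GW(F)$ to $\alpha$ changes neither $\Pow_2(\alpha)$ nor the action of $\alpha$ on $A$. It also preserves $w_1$, $w_2$, and $r$ modulo $8$. For computations on $\RP^2$ one may thus assume $\alpha=\langle u_1,\dotsc,u_r\rangle$, and then
\begin{equation}\label{eq:diagonal}
\Pow_2(\alpha)=\sum_j[u_j]\xi+\sum_{j<k}\langle u_ju_k\rangle t.
\end{equation}

\begin{proposition}\label{prop:cup-one}
If $r$ is even, then
\[ \alpha\eta_\Top=e_d+12w_2\nu\qquad\text{and}\qquad \Pow_1(\alpha)=\tbinom r2\eta_\Top+e_d+\{-1,d\}\nu. \]
\end{proposition}

\begin{proof}
The relation $\eta^2\eta_\Top=12\nu$ gives $e_{uv}=e_u+e_v+12\{u,v\}\nu$. Hence $\sum_je_{u_j}=e_d+12w_2\nu$, which is the first formula. It follows that
\[ \sum_{j<k}\langle u_ju_k\rangle\eta_\Top=\tbinom r2\eta_\Top+(r-1)\sum_je_{u_j}+12w_2\nu=\tbinom r2\eta_\Top+e_d. \]
Now restrict \eqref{eq:diagonal} to $\RP^1$ and apply Lemma~\ref{lem:rank-one}.
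\end{proof}

\begin{lemma}\label{lem:relations}
The relations $2\I^2t=0$, $\I^4t=0$, and $\I^2[u]\xi=0$ hold in $A$. If $\Char F=0$, then also $\I^3t=0$.
\end{lemma}

\begin{proof}
First, $2\eta^2t=\eta^2\eta_\Top^2q=12\nu\eta_\Top q=0$. By Theorem~\ref{thm:stems}, multiplication with $\nu^2q$ identifies $\kmil_1$ with $[\Sigma^{3,3}\RP^2,\unit]$. Thus $\eta^3t=\{s\}\nu^2q$ for a unit $s$ of the prime field, and $\eta^4t=0$. Comparing $\Pow(\langle uv\rangle)=[uv]\xi$ with \eqref{eq:product} gives
\begin{equation}\label{eq:cross}
\eta[u][v]\xi=\Pow_2(\langle u\rangle)\Pow_2(\langle v\rangle)=\rho^2\{u,v\}\nu^2q\in A.
\end{equation}
This element is annihilated by $\eta$, which proves the third relation.

It remains to show that $s$ is a square if the prime field is $\QQ$. Over $\QQ(\sqrt{-1})$ one has $2\eta=0$, so $\eta$ extends to $\overline\eta\colon\Sigma^{0,1}\RP^2\to\unit$. The difference $\eta t-\eta_\Top\overline\eta$ vanishes on the bottom cell, hence lies in $\pi_{3,1}q$. It is annihilated by $\eta^2$, because $\eta\pi_{4,2}=0$. Therefore $\eta^3t=12\nu\overline\eta$. This is zero, since $\nu\overline\eta$ lies in the group $[\Sigma^{3,3}\RP^2,\unit]$ of exponent two. Thus $s=\pm1$ modulo squares in $\QQ$. Real realization sends $\eta^3t$ to $\pm8t=0$, and $\rho\nu^2q$ to $\eta_\Top^2q\neq0$. This excludes $s=-1$.
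\end{proof}

\begin{proposition}\label{prop:cup-two}
If $r$ is even and $d$ is a square, then $\Pow_2(\alpha)=\binom r2t+\rho^2w_2\nu^2q$.
\end{proposition}

\begin{proof}
By \eqref{eq:sum} and Lemma~\ref{lem:relations}, $\Pow_2$ is additive on $\I^2$, and $\Pow_2(\alpha)=\binom r2t+\Pow_2(\alpha-r)$. It suffices to treat $\phi=(\langle u\rangle-1)(\langle v\rangle-1)$, for which $w_2=\{u,v\}$. Apply $\Pow_2$ to the equation $\phi+\langle u,v\rangle=\langle1,uv\rangle$. Since $\phi\langle u,v\rangle t=-2\phi t=0$, the result is $\Pow_2(\phi)=([uv]-[u]-[v])\xi$. Equation \eqref{eq:cross} concludes the proof.
\end{proof}

\begin{proposition}\label{prop:c-eta}
There is an element $g$ in the stable homotopy group $\pi_3^s\RP^\infty\cong\ZZ/8$ such that every multiplication on every $\moore{\alpha}$ satisfies
\[ c\,\eta_\Top=-r\cdot i(t-\rho\xi)g. \]
In particular, $c\,\eta_\Top=0$ if $r\equiv0(8)$.
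\end{proposition}

\begin{proof}
On $\RP^\infty$ one has $0=\Pow(\langle u^2\rangle)=[u^2]\xi=2[u]\xi+(\langle u\rangle-1)\rho\xi$. The function $\alpha\mapsto2\Pow(\alpha)-\alpha^2t$ is additive by \eqref{eq:sum}. Its values on the generators $\langle u\rangle$ then show
\[ 2\Pow(\alpha)=(\alpha^2-r)t-(\alpha-r)\rho\xi. \]
Choose $\widetilde\eta\in\pi_3^s\RP^2\cong\ZZ/4$ with $q\widetilde\eta=\eta_\Top$. Since $\pi_3^s\RP^\infty$ is cyclic of order eight \cite{liulevicius}, the image of $\widetilde\eta$ in it has the form $2g$. Proposition~\ref{prop:obstruction} gives $c\,\eta_\Top=cq\widetilde\eta=2i\Pow(\alpha)g$, and $i$ annihilates multiples of $\alpha$.
\end{proof}

\section{Multiplications}\label{sec:mult}

\begin{theorem}\label{thm:mult}
Let $F$ be a field and $\alpha\in\GW(F)$. If $\Char F=2$, then $\moore{\alpha}$ admits a multiplication. If $\Char F\neq2$, it admits one if and only if one of the following holds.
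\begin{enumerate}[\upshape(i)]
\item $r$ is odd.
\item $r\equiv0(4)$, and $d$ is a square.
\item $r\equiv4(8)$, $d$ is not a square, and $\{-1,d\}\in4\KMil_2(F)$.
\item $r\equiv0(8)$, $d$ is not a square, and $\{-1,d\}=4(w_2+\{d,v\})$ in $\KMil_2(F)/8$ for some $v\in F^\times$.
\end{enumerate}
The last condition in {\upshape(iii)} holds if and only if $F(\sqrt d)$ is contained in a cyclic extension of $F$ of degree eight.
\end{theorem}

\begin{proof}
In characteristic two, Lemma~\ref{lem:char} and Proposition~\ref{prop:obstruction} even provide a commutative multiplication. The same is true for odd $r$. Indeed, $(\langle u\rangle-1)^2=-2(\langle u\rangle-1)$ shows that $\alpha-r$ is nilpotent modulo $4$, so $\alpha$ acts invertibly on $A$.

Let $\Char F\neq2$ and $r$ be even, and localize at $2$. By Theorem~\ref{thm:stems}, every $\beta\in\pi_{1,0}$ has the form $m\eta_\Top+e_v+z\nu$, with $m\in\{0,1\}$, $v\in F^\times$, and $z\in\KMil_2$. Proposition~\ref{prop:cup-one} gives $\alpha e_v=(\langle v\rangle-1)e_d=4\{d,v\}\nu$, and
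\[ \alpha\beta=me_d+\bigl(4mw_2+4\{d,v\}+rz\bigr)\nu. \]
This has to be compared with $\Pow_1(\alpha)=\binom r2\eta_\Top+e_d+\{-1,d\}\nu$. If $r\equiv2(4)$, the two elements have different images in $\ZZ/2$. If $r\equiv0(4)$ and $d$ is a square, then $\Pow_1(\alpha)=0$. If $r\equiv0(4)$ and $d$ is not a square, equality of the images in $\kmil_1$ forces $m=1$. The solutions of $\alpha\beta=\Pow_1(\alpha)$ are then the elements
\begin{equation}\label{eq:solutions}
\beta=\langle v\rangle\eta_\Top+z\nu\quad\text{with}\quad\{-1,d\}=4(w_2+\{d,v\})+rz\in\KMil_2/8.
\end{equation}
This yields (iii) and (iv).

For the last statement, consider $0\to\mu_4^{\otimes2}\to\mu_8^{\otimes2}\to\mu_2^{\otimes2}\to0$. These Galois modules are trivial, since odd squares are $1$ modulo $8$. The boundary map sends the quadratic character of $d$ to $\{-1,d\}\in\KMil_2/4$. Hence this symbol vanishes precisely if the character lifts to $\ZZ/8$. Any lift of a nontrivial quadratic character is surjective.
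\end{proof}

\begin{example}
Let $p$ be an odd prime and $\alpha=\langle1,1,1,p\rangle\in\GW(\QQ)$. The real and the complex realization of $\moore{\alpha}$ are both $\sphere/4$. The sign and the tame symbols identify $\KMil_2(\QQ)$ with $\{\pm1\}\oplus\bigoplus_{\ell\text{ odd}}\FF_\ell^\times$, and the only nontrivial component of $\{-1,p\}$ is $-1\in\FF_p^\times$. Thus $\moore{\alpha}$ admits a multiplication if and only if $p\equiv1(8)$.
\end{example}

\begin{example}
The cone of $2+11\hyper$, considered in \cite[Example 4.4]{roendigs}, admits a multiplication if and only if $\{-1,-1\}\in8\KMil_2(F)$. It has none over the nonreal field $\QQ_2$. Over $\CC(X,Y,Z)$, the elements $\langle X\rangle-1$ and $\langle X\rangle-1+(\langle Y\rangle-1)(\langle Z\rangle-1)$ have the same dimension and determinant. The cone of the first admits a multiplication. That of the second does not, since $\{Y,Z\}\in\kmil_2$ stays nonzero after adjoining $\sqrt X$.
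\end{example}

The next statement extends the case $\alpha=\eta^\ell$ from \cite[Lemma 5.5]{roendigs} to all elements of negative degree in Milnor-Witt $K$-theory.

\begin{proposition}
Let $\Char F\neq2$, $\ell\geq1$, and $\alpha=\phi\eta^\ell$ with $\phi\in\GW(F)$. Then $\moore{\alpha}$ admits a multiplication if and only if $\ell>1$ or $\dim\phi$ is even.
\end{proposition}

\begin{proof}
Over an algebraic closure $\overline F$, the element $\alpha$ becomes $\eta^\ell$ or $0$, according to the parity of $\dim\phi$. Since $\moore{\eta}$ admits no multiplication, the condition is necessary.

Conversely, let $\theta\in\pi_{2\ell+1,2\ell}\moore{\alpha}$ be the attaching map of the top cell of $\moore{\alpha}\wedge\moore{\alpha}$, followed by the fold map. It suffices to show $\theta=0$, which is clear if $\alpha=0$. The switch on $\Gm^{\wedge\ell}\wedge\Gm^{\wedge\ell}$ is $\varepsilon^\ell$, so $\partial\theta=\pm\alpha(1-\varepsilon^\ell)=0$. Hence $\theta=i\theta'$ with $\theta'\in\pi_{2\ell+1,2\ell}$. Invert the exponential characteristic. If $\ell>1$, this group is zero. If $\ell=1$ and $\dim\phi$ is even, then $\theta'$ vanishes over $\overline F$, where $\theta=0$ and $i$ is split injective. By Theorem~\ref{thm:stems} it vanishes over $F$. Finally, in positive characteristic $\alpha$ is $2$-primary torsion. So $\theta$ also vanishes after inverting $2$, and hence integrally.
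\end{proof}

\section{Commutativity}\label{sec:comm}

\begin{theorem}\label{thm:comm}
Let $F$ be a field and $\alpha\in\GW(F)$. If $\Char F=2$ or $r$ is odd, then $\moore{\alpha}$ admits a commutative multiplication. Otherwise it admits one if and only if
\[ r\equiv0(8),\qquad w_1=0\in\kmil_1,\qquad\text{and}\qquad\rho^2w_2=0\in\kmil_4. \]
\end{theorem}

\begin{proof}
The first statement was shown in the proof of Theorem~\ref{thm:mult}. The three conditions imply $\Pow_2(\alpha)=0$ by Proposition~\ref{prop:cup-two}, and are therefore sufficient. Suppose conversely that $\Char F\neq2$, $r$ is even, and a commutative multiplication exists. Then $r\equiv0(4)$, and
\begin{equation}\label{eq:divisible}
\Pow_2(\alpha)=\alpha B=(\alpha-r)B\quad\text{for some }B\in A.
\end{equation}
Consider this equation in the group $\widehat A$ obtained from the $2$-adic \'etale realization of the dual of $\RP^2$. The classical groups $M_j=[\Sigma^j\RP^2,\sphere]\cong\pi_{j+2}\sphere/2$ are
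\begin{gather*}
M_0=\ZZ/4\{t\},\qquad M_1=\ZZ/2\{\eta_\Top t,\nu_\Top q\},\qquad M_2=\ZZ/2\{\eta_\Top^2t\},\\
M_3=0,\qquad M_4=\ZZ/2\{\nu_\Top^2q\}.
\end{gather*}
For $j\leq4$, a differential entering $H^j(F,M_j)$ starts at $H^0(F,M_1)$, $H^1(F,M_2)$, or $H^2(F,M_3)=0$. The first group consists of topological classes, and the second of the classes of the elements $[u]\eta\eta_\Top t$. All these are permanent cycles, whence
\[ \gr^j\widehat A\subset H^j(F,M_j)\quad\text{for }j\leq4. \]
The elements $t$, $[u]\eta t$, $[u]\xi$, and $[u][v]\eta^2t$ generate these cohomology groups for $j\leq2$, by Lemma~\ref{lem:rank-one}. Thus they generate $\widehat A/\Fil^3$.

The right side of \eqref{eq:divisible} lies in $\Fil^1$, and its class lies in the summand $\kmil_1\{\eta_\Top t\}$ of $\gr^1$. By \eqref{eq:diagonal}, the left side has class $\binom r2t$ in $\gr^0$. Hence $r\equiv0(8)$. Its class in $\gr^1$ then has component $w_1$ in the summand $\kmil_1\{\nu_\Top q\}$. Hence $w_1=0$.

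In positive characteristic $\rho^2=0\in\kmil_2$. Assume therefore that $\Char F=0$, and that $w_2\neq0$. The element $\phi=\alpha-r\in\I^2$ raises the filtration by two. By Lemma~\ref{lem:relations}, it annihilates $2t$ and all the listed generators except $t$. Proposition~\ref{prop:cup-two} turns \eqref{eq:divisible} into
\[ \rho^2w_2\nu^2q\equiv m\phi t\pmod{\Fil^5},\qquad m\in\{0,1\}. \]
The left side lies in $\Fil^4$, whereas $\phi t$ has the nonzero class $w_2$ in $\gr^2$. Thus $m=0$, and the class $\rho^2w_2\in\gr^4\widehat A\subset\kmil_4$ of the left side vanishes.
\end{proof}

\begin{example}
The last condition is not detected by signatures. Over the nonreal field $\QQ_2(X,Y)$, the symbol $\{-1,-1,X,Y\}$ is nonzero modulo $2$. Hence the cone of $(\langle X\rangle-1)(\langle Y\rangle-1)$ admits a multiplication, but no commutative one.
\end{example}

\section{Associativity}\label{sec:assoc}

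Consider the following condition on $\alpha\in\GW(F)$.
\begin{itemize}
\item[$(\ast)$] No signature of $\alpha$ is congruent to $\pm3$ modulo $9$, and $r\not\equiv\pm3(9)$ unless $\Char F=3$.
\end{itemize}

\begin{lemma}\label{lem:three}
Suppose $\moore{\alpha}$ admits a multiplication. If $(\ast)$ fails, no multiplication is associative. If $(\ast)$ holds, every multiplication satisfies $a=cb$.
\end{lemma}

\begin{proof}
Suppose $(\ast)$ fails. Realization over a real closure, or $3$-adic \'etale realization over an algebraic closure, sends $\moore{\alpha}$ to a Moore spectrum $\sphere/n$ with $n\equiv\pm3(9)$. The latter has no associative multiplication \cite{toda.extended}, \cite{oka}.

Suppose $(\ast)$ holds. By Proposition~\ref{prop:associator}, it suffices to show that $a_0(\alpha)$ vanishes after inverting $2$. The element $\alpha$ is an integral combination of finitely many forms $\langle u\rangle$. The idempotents $\frac12(1\pm\langle u\rangle)$ split $\SH(F)[\frac12]$ into finitely many nonzero factors, on each of which $\alpha$ is an integer $n$. By Pfister's local-global principle, a nonzero idempotent in $\GW(F)[\frac12]$ has dimension one or some signature equal to one. Hence $n$ is $r$ or a signature of $\alpha$. Since $a_0$ is independent of the multiplication, its component in this factor is the image of the topological class $a_0(n)\in\pi_3(\sphere[\frac12]/n)$. If $n\not\equiv\pm3(9)$, then $\sphere[\frac12]/n$ has a commutative and associative multiplication \cite{oka}, and $a_0(n)=0$. Otherwise $\Char F=3$ by $(\ast)$. The class $a_0(n)$ comes from the $3$-primary part of $\pi_3\sphere$, and its image vanishes by Lemma~\ref{lem:char}.
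\end{proof}

\begin{theorem}\label{thm:assoc}
Let $F$ be a field and $\alpha\in\GW(F)$, and suppose $\moore{\alpha}$ admits a multiplication.
\begin{enumerate}[\upshape(1)]
\item A commutative multiplication on $\moore{\alpha}$ is associative if and only if $(\ast)$ holds.
\item In characteristic two, and in cases {\upshape(i), (ii), (iv)} of Theorem~\ref{thm:mult}, an associative multiplication exists if and only if $(\ast)$ holds.
\item In case {\upshape(iii)}, assume that $F$ contains an algebraically closed field. Then an associative multiplication exists if and only if $(\ast)$ holds and $w_1w_2=0\in\kmil_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:three}, one may assume $(\ast)$, and has to decide whether $cb$ vanishes. Statement (1) follows, and with it statement (2) in characteristic two and in case (i). In case (ii), $\Pow_1(\alpha)=0$, so Proposition~\ref{prop:obstruction} provides a multiplication with $b=0$. In case (iv), the $2$-torsion element $\langle v\rangle\eta_\Top$ is a solution in \eqref{eq:solutions}. There is then a multiplication with $b=i\langle v\rangle\eta_\Top$, and $cb=0$ by Proposition~\ref{prop:c-eta}.

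For (3), let $k\subset F$ be algebraically closed. Then $2\eta=0$, so $2\alpha=2r$ annihilates $\moore{\alpha}$. Thus $\moore{\alpha}$ is the product of $\moore{\alpha}[\frac12]$ and its $2$-completion $\C$, and multiplications may be chosen on the two factors separately. The first factor has one with $c=0$. Hence complete at $2$. This does not change the $2$-local groups $\pi_{3,2}$ and $\pi_{4,2}$, because these and $\pi_{2,2}$ have finite exponent. The following completed stems over $k$ are known from \cite{dugger-isaksen} and \cite{wilson-ostvaer}:
\[ \pi_{4,1}=\pi_{4,2}=0,\qquad\pi_{6,3}=\ZZ/2,\qquad\pi_{7,4}=\ZZ/16\{\sigma\}. \]
In particular, $\eta\nu_\Top=0$ and $\eta_\Top\nu=0$.

\emph{The associator.} Since $\rho\nu=0$ over $k$, the restriction of $\xi$ to $\RP^2$ is $\nu_1q$ for some $\nu_1\in\pi_{3,1}$ defined over $k$. It satisfies $\eta\nu_1=0$ and $2\nu\nu_1=0$, and its stalk is an odd multiple of $\nu_\Top$. Since $\eta^2\eta_\Top=4\nu$ is divisible by $\alpha$, there is $\lambda\in\pi_{4,2}\C$ with $\lambda q=i\eta^2t$. In the notation of \eqref{eq:diagonal}, set $w=\sum_{j<k}[u_j][u_k]\in\KMW_2$, a lift of $w_2$. Then
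\[ \sum_{j<k}\langle u_ju_k\rangle=\tbinom r2+(r-1)(\alpha-r)+\eta^2w. \]
Hence $i\Pow_2(\alpha)=c_1q$ for $c_1=i(\eta_\Top^2+[d]\nu_1)+w\lambda$. By Proposition~\ref{prop:obstruction}, every multiplication has
\[ c=c_1+2\gamma,\qquad b=i(\langle v\rangle\eta_\Top+z\nu) \]
for some $\gamma\in\pi_{2,0}\C$ and $v,z$ as in \eqref{eq:solutions}, and there is one with $\gamma=0$. Here $\{-1,d\}\in8\KMil_2$ and $4\colon\kmil_2\to\KMil_2/8$ is injective, so $z=w_2+\{d,v\}$ in $\kmil_2$. As $-1$ is a square, this implies
\begin{equation}\label{eq:symbols}
z\{d\}=w_1w_2\in\kmil_3,\qquad zw=w_1w_2\{v\}\in\kmil_4.
\end{equation}
In Proposition~\ref{prop:c-eta} one has $\rho\xi=\Pow(\langle-1\rangle)=0$, and $tg$ is a multiple of $\nu_\Top$. Since $r\nu_\Top=\alpha\nu_\Top$, it follows that $c\,\eta_\Top=0$. Therefore
\begin{equation}\label{eq:associator}
a=cb=i\bigl(z\{d\}\nu_1\nu\bigr)+zw\lambda\nu+2z\gamma\nu.
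\end{equation}

\emph{Sufficiency.} The element $\partial\lambda\in\pi_{3,2}$ is annihilated by $r$, so $\partial\lambda=2m\nu$ for an integer $m$. Up to sign, $2\lambda\nu$ lies in the image under $i$ of the Toda bracket $\langle\alpha,2m\nu,2\nu\rangle$. Its indeterminacy is $\alpha\pi_{7,4}$, since $2\pi_{4,2}=0$. It contains $\langle2mr,\nu,2\nu\rangle$, and hence $\frac{mr}4$ times the bracket $\langle8,\nu,2\nu\rangle$ formed over $k$. The corresponding classical bracket has indeterminacy $8\pi_7\sphere$ and meets $\langle\nu_\Top,8,\nu_\Top\rangle\subset8\pi_7\sphere$, by \cite[(3.10), Lemmas 5.13 and 5.14]{toda.composition}. Realization is an isomorphism on $\pi_{7,4}$ over $k$, so $\langle8,\nu,2\nu\rangle$ consists of multiples of $8$. Over $F$ these are multiples of $2r=2\alpha$. Thus $2\lambda\nu=0$. If $w_1w_2=0$, then \eqref{eq:symbols} and \eqref{eq:associator} show that a multiplication with $\gamma=0$ is associative.

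\emph{Necessity.} Apply \'etale realization to \eqref{eq:associator}. The stalk of $\C$ is $\sphere/4$, with
\[ \pi_4\sphere/4=\ZZ/4,\qquad\pi_5\sphere/4=0,\qquad\pi_6\sphere/4=\ZZ/2\{i\nu_\Top^2\}. \]
Hence $\gamma\nu\in\widehat\pi_{5,2}\C$ lies in $\Fil^1$, and $2\gamma\nu$ in $\Fil^2$. The last two terms of \eqref{eq:associator} then lie in $\Fil^4$. By \eqref{eq:symbols}, $a\in\Fil^3$ is represented by $w_1w_2\in H^3(F,\pi_6\sphere/4)=\kmil_3$. The only possible differential entering this group starts at $H^0(F,\pi_4\sphere/4)$. It is zero: since $\alpha\cdot2\nu_\Top=0$, the element $2\nu_\Top$ lifts along $\partial$ to $\pi_{4,0}\C$, and the stalk of a lift generates $\pi_4\sphere/4$. Thus $a=0$ implies $w_1w_2=0$.
\end{proof}

\begin{example}
The form $n_\varepsilon$ has signatures $0$ or $1$. Its determinant is a square if $n\equiv0(4)$, and $w_2=0$ if $n\equiv0(8)$. In characteristic different from two and three, $\moore{n_\varepsilon}$ therefore admits a commutative, or an associative, multiplication exactly when $\sphere/n$ does. In contrast, the form $\langle1,X,Y,Z\rangle$ over $\CC(X,Y,Z)$ has $w_1w_2=\{X,Y,Z\}\neq0$. Its cone admits multiplications, none of which is associative, although it becomes the image of $\sphere/4$ over a finite extension of the base field.
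\end{example}

\end{document}
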